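\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gh}{\hat g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf Amplitude Expansions without a Spectral Gap\\
for Populations of Globally-Coupled Oscillators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\begin{quote}
We determine the dynamics near incoherence at a supercritical steady-state or
${\rm O}(2)$ Hopf bifurcation of the mean-field Kuramoto model. The frequency
density is assumed to be even and to lie in $H^s$ with $s>5/2$. Earlier
reductions use a center manifold, and need either a fixed noise level $D>0$ or
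an analytic density. We prove that Crawford's cubic amplitude equations hold
with an error that has algebraically fading memory, uniformly down to and
including $D=0$. The synchronized state, travelling waves and standing waves
exist and have the stability predicted by the cubic terms. Every solution
starting in a fixed neighborhood of incoherence converges to one of these
states or to incoherence. The exponent $5/2$ is sharp: there is a density in
$H^{5/2}$ for which the steady-state cubic coefficient diverges as $D\to0$ and
the square-root law fails. We also evaluate the Hopf coefficients for every
even density. Without noise a supercritical bifurcation always selects standing
waves, but for every small $D>0$ there is a smooth bimodal population that
selects travelling waves.
\end{quote}

\begin{center}
keywords: oscillators, bifurcation, symmetry, Landau damping
\end{center}

\tableofcontents

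\section{Introduction}

The onset of collective oscillation in a large population is commonly studied
through Kuramoto's phase equations \cite{kur}, with the noise added by Sakaguchi
\cite{sak}:
\begin{equation}
d\theta_i=\Big[\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i)\Big]dt
+\sqrt{2D}\,dW_i .
\end{equation}
The frequencies $\omega_i$ are drawn from a density $g$. As $N\to\infty$ the
population is described by a probability measure $\mu_t(d\theta,d\omega)$ with
frequency marginal $g$, which obeys
\begin{equation}
\partial_t\mu+\partial_\theta\big[(\omega+2\im(he^{-i\theta}))\mu\big]
=D\,\partial_\theta^2\mu,\qquad
h=\frac K2\,r,\qquad r=\int e^{i\theta}d\mu_t .\label{fp}
\end{equation}
Here $r$ is the order parameter and $h$ is the mean field. For every $D\ge0$ the
initial value problem has a unique global weak solution \cite{lan,szn}. The
incoherent state is $\mu_I=g(\omega)\,d\theta\,d\omega/2\pi$. We take $g$ even,
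so (\ref{fp}) has ${\rm O}(2)$ symmetry: rotations act on the field by
$h\mapsto e^{i\varphi}h$ and the reflection acts by $h\mapsto\bar h$.

Strogatz and Mirollo found that the linearization at $\mu_I$ has continuous
spectrum on the line $\re\lambda=-D$ \cite{sm}. Bonilla, Neu and Spigler
\cite{bns} and Okuda and Kuramoto \cite{ok} studied the oscillatory instability
of bimodal populations. Crawford then derived the amplitude equations for both
steady-state and Hopf bifurcation by center manifold reduction \cite{craw}. He
showed that a pair of Lorentzians produces stable standing waves and unstable
travelling waves, and that the cubic coefficients stay finite as $D\to0$. He
also warned that the reduction loses its justification in this limit, since the
spectral gap is only $D$.

For analytic $g$ the difficulty has been overcome. Chiba \cite{chi} and Dietert
\cite{die} recover a gap at $D=0$ in spaces of generalized functions, and
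Dietert notes that his construction is compatible with small noise. Chiba has
treated the noiseless Hopf bifurcation in this way \cite{chi2}. For two
Lorentzians, Martens {\em et al.}\ obtained a phase diagram from the
Ott-Antonsen equations \cite{oa,mar}. When $g$ has finitely many derivatives,
perturbations in general decay only algebraically and these methods give no gap.
The known theorems then concern a single linearly stable stationary state at
fixed $K$: incoherence \cite{fgg,die}, or a partially locked state, for which
Dietert requires more than six derivatives of $g$ \cite{die2}. A review is given
in \cite{df}. To our knowledge, neither the flow near the bifurcation point nor
the standing waves have been obtained at $D=0$ without analyticity.

In this paper we obtain both, for $g\in H^s$ with $s>5/2$ and uniformly in the
noise. Section 2 reduces (\ref{fp}) to a closed equation for $h$. The main
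device is to treat the variable conjugate to $\omega$, rather than time, as the
evolution variable; the coupling between harmonics is then a bounded
skew-adjoint operator.

Section 3 contains the results. Theorem \ref{main} constructs the bifurcating
states, decides their stability, and shows that every solution starting near
$\mu_I$ converges to one of them or to $\mu_I$. The neighborhood does not shrink
as $K\to K_c$ or $D\to0$. The proof rests on an amplitude equation with a
controlled error (Theorem \ref{amp}), and no invariant manifold is used. We then
show that $s>5/2$ cannot be relaxed to $s=5/2$, and that weak noise can reverse
the selection of standing waves (Theorem \ref{tw}).

\section{Linear theory}

Following Dietert \cite{die}, we use the transforms
$u_l(t,\xi)=\int e^{i(l\theta+\xi\omega)}d\mu_t$. For $l\ge1$ they satisfy
\begin{equation}
\frac1l\,\partial_tu_l-\partial_\xi u_l+Dl\,u_l=h\,u_{l-1}-\bar h\,u_{l+1},
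\label{hier}
\end{equation}
with $u_0=\gh$ and $r=u_1(t,0)$. The function $\gh$ is real and even. We assume
$g\in H^s$ with $s>5/2$, and fix exponents
\[
2<q<s-\tfrac12,\qquad p=q-1,\qquad \gamma=\min(p-1,\tfrac12).
\]
The regularity of $g$ enters through
\begin{equation}
\|\gh\|_{L^2(\sigma,\infty)}\le C(1+\sigma)^{-s},\qquad
\int_0^\infty(1+\sigma)^q|\gh(\sigma)|\,d\sigma<\infty .\label{reg}
\end{equation}
Two states with marginal $g$ are compared by
\begin{equation}
d(\mu,\mu')=\sup_{\xi\ge0}\,(1+\xi)^q\,|u(\xi)-u'(\xi)|_*,\qquad
|u|_*^2=\sum_{l\ge1}\frac{|u_l|^2}{l}.
\end{equation}
The weight $1/l$ and the restriction to $\xi\ge0$ are also taken from
\cite{die}. They allow singular states, such as partially locked ones, to be
close to $\mu_I$.

\subsection{Simple roots and critical amplitudes}

Let $G(\lambda)=\int_0^\infty e^{-\lambda\sigma}\gh(\sigma)\,d\sigma$, which is
$C^2$ on $\re\lambda\ge0$. At a critical coupling $K_c=2\kappa$ the spectral
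function is
\begin{equation}
\Lambda(\lambda)=1-\kappa\,G(\lambda+D).
\end{equation}
Our hypothesis on the linear problem is the following.
\begin{quote}
(H) The only roots of $\Lambda$ with $\re\lambda\ge0$ are $\pm i\Omega$, for
some $\Omega\ge0$. They are simple, and $c=1/\Lambda'(i\Omega)$ has $\re c>0$.
\end{quote}
If $\Omega=0$ (steady-state bifurcation) we set $m=1$ and $\Omega_1=0$. If
$\Omega>0$ (Hopf bifurcation) we set $m=2$, $\Omega_1=\Omega$ and
$\Omega_2=-\Omega$. We write $c_1=c$ and $c_2=\bar c$. The bifurcation parameter
is $\eps=1-K_c/K$.

Hypothesis (H) survives any change of $D$ or of the even density $g$ that
changes $G(\cdot+D)$ slightly in $C^1(\re\lambda\ge0)$, and $K_c$ and $\Omega$
vary continuously. Indeed, for $m=2$ the Jacobian of
$(\kappa,\Omega)\mapsto\kappa G(D+i\Omega)$ is nonsingular because $\re c\ne0$;
for $m=1$ we take $\kappa=1/G(D)$. On small half-discs about the roots
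$\Lambda'$ is nearly constant, so $\Lambda$ remains injective there. Elsewhere
$\Lambda$ remains bounded away from zero. From now on $D$ ranges over a small
neighborhood in $[0,\infty)$ of a value $D_*\ge0$ where (H) holds. Constants $C$
are independent of $D$, $\eps$ and the small parameter $\delta$ used below.

Let $\cW$ be the convolution algebra generated by the identity and the functions
on $[0,\infty)$ that are integrable with weight $(1+\sigma)^p$. By Gel'fand's
theorem, an element is invertible when its Laplace transform has no zero in
$\re\lambda\ge0$ or at infinity \cite[Ch.~4, Thm.~4.3]{gls}. Define $\Pi$ and
$\zeta_j$ by
\[
\Pi(\lambda)=\frac{\prod_j(\lambda-i\Omega_j)}{(\lambda+1)^m},\qquad
\frac1{\Pi(\lambda)}=1+\sum_j\frac{\zeta_j}{\lambda-i\Omega_j}.
\]
The quotient $\Lambda/(\lambda-i\Omega_j)$ is the transform of
$\kappa\int_\sigma^\infty e^{i\Omega_j(\sigma-\sigma')-D\sigma'}\gh(\sigma')\,d\sigma'$,
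which lies in $\cW$ by (\ref{reg}). Hence $\Lambda/\Pi$ is the transform of an
element of $\cW$, and (H) makes that element invertible. Its inverse $Q$ depends
continuously on $D$ by dominated convergence, and
\begin{equation}
\hat Q=\Pi/\Lambda,\qquad \zeta_j\hat Q(i\Omega_j)=c_j .\label{Q}
\end{equation}

For a bounded field $h$, let $\Psi$, $\alpha_j$ and $\cL h$ be the causal
convolutions of $h$ with the kernels whose transforms are $\Pi$,
$\zeta_j\Pi/(\lambda-i\Omega_j)$ and $\Lambda$. Then
\begin{equation}
h=\sum_j\alpha_j+\Psi,\qquad \dot\alpha_j=i\Omega_j\alpha_j+\zeta_j\Psi,\qquad
\Psi=Q*\cL h .\label{split}
\end{equation}
The $\alpha_j$ are the critical amplitudes. The transform defining $\alpha_j$
equals $1$ at $i\Omega_j$ and vanishes at the other root.

\subsection{Response to a prescribed field}

For given $h$ the hierarchy (\ref{hier}) is linear. Let $|h|,|\tilde h|\le\delta$,
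and let $\Delta$ denote the difference between a quantity computed from $h$ and
the same quantity computed from $\tilde h$. Histories are measured by
\begin{equation}
\|w\|_t=\sup_{\sigma\ge0}\frac{|w(t-\sigma)|}{(1+\delta^2\sigma)^p}.
\end{equation}
Since $\|w\|_{t-\sigma}\le(1+\delta^2\sigma)^p\|w\|_t$, convolution with an
element of $\cW$ is bounded in this norm for $\delta\le1$. For the same reason,
a bound $|w_1(t')|\le C\|w_2\|_{t'}$ for all $t'\le t$ implies
$\|w_1\|_t\le C\|w_2\|_t$.

We need a uniqueness remark. Suppose $v$ solves (\ref{hier}) with $v_0=0$ and
zero initial data, and $\|v_l(t)\|\le Cl$ in a norm that free transport does not
increase. Iterating Duhamel's formula $n$ times gives
$\|v_l(t)\|\le C(2\delta t)^n\,l(l+1)\cdots(l+n)/n!$. Thus $v=0$ for
$2\delta t<1$, and then for all $t$.

\subsubsection{The response kernel}

Define $k_l(t,\sigma)$ for $\sigma\ge0$ by $k_0=0$ and
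\begin{equation}
\partial_\sigma k_l+\frac1l\,\partial_tk_l+Dl\,k_l=h\,k_{l-1}-\bar h\,k_{l+1},
\qquad k_l(t,0)=h(t)\,\delta_{l,1}.\label{k}
\end{equation}
Iteration in $\sigma$ along the characteristics gives $k=\sum_{n\ge0}k^{(n)}$.
The term $k^{(n)}_l(t,\sigma)$ has degree $n+1$ in $(h,\bar h)$ and depends only
on the field in $[t-\sigma,t]$. It vanishes unless $l\le n+1$ and $l-n$ is odd,
and
\begin{equation}
|k_l^{(n)}|\le\delta\,\frac{(2\delta\sigma)^n}{n!},\qquad
|\Delta k_l^{(n)}|\le(n+1)\frac{(2\delta\sigma)^n}{n!}
\sup_{[t-\sigma,t]}|\Delta h| .\label{dyson}
\end{equation}
In particular $k_1^{(0)}=e^{-D\sigma}h(t-\sigma)$. For $\sigma>1/\delta$ these
bounds are poor, and we use an energy estimate instead.

\begin{lemma}\label{en}
For every $L>0$,
\begin{align*}
\Big(\int_0^L|k(t,\sigma)|_*^2\,d\sigma\Big)^{1/2}
&\le\|h\|_{L^2(t-L,t)}\le\delta L^{1/2},\\
\Big(\int_0^L|\Delta k(t,\sigma)|_*^2\,d\sigma\Big)^{1/2}
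&\le L^{1/2}(1+2\delta L)\sup_{[t-L,t]}|\Delta h| .
\end{align*}
\end{lemma}

\pf Let $w$ solve the differential equation in (\ref{k}) with an added source
$S$. Set
\[
M(\sigma)^2=\int_{t-L+\sigma}^t\sum_l|w_l(t',\sigma)|^2dt'
+\int_0^\sigma|w(t,\sigma')|_*^2\,d\sigma'
\]
and differentiate in $\sigma$. The coupling drops out because
$\re\sum_l\bar w_l(hw_{l-1}-\bar hw_{l+1})=0$. The flux at $t'=t$ cancels the
derivative of the second integral. The moving endpoint contributes
$-\sum(1-1/l)|w_l|^2\le0$, and the noise term is nonpositive. Therefore
$M(L)\le M(0)+\int_0^L\|S\|\,d\sigma$, where $\|S\|$ is the
$L^2(t-L+\sigma,t;\ell^2)$ norm. All sums converge by (\ref{dyson}).

Taking $w=k$ gives the first bound and shows $M(\sigma)\le\delta L^{1/2}$. For
$w=\Delta k$ the source is
$S_l=\Delta h\,\tilde k_{l-1}-\overline{\Delta h}\,\tilde k_{l+1}$, so
$\|S\|\le2\delta L^{1/2}\sup|\Delta h|$. This gives the second bound.\done

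Now put
\begin{equation}
u_l[h](t,\xi)=\int_0^\infty k_l(t,\sigma)\,\gh(\xi+\sigma)\,d\sigma .
\end{equation}
Split the integral into dyadic intervals and apply Lemma \ref{en} and
(\ref{reg}) on each. For $\xi\ge0$ this yields
\begin{equation}
|u[h]|_*\le C\delta(1+\xi)^{1/2-s},\qquad
|\Delta u|_*\le C(1+\xi)^{3/2-s}\sup|\Delta h| .\label{ub}
\end{equation}
For each real $\xi$ it also yields $|\Delta u(t,\xi)|_*\le C_\xi\|\Delta h\|_t$,
since $p+3/2<s$.

Integrating (\ref{k}) against $\gh(\xi+\sigma)$ shows that $u[h]$ solves
(\ref{hier}). If $h$ vanishes in the remote past, then $|u[h]|_*$ is bounded on
finite time intervals, uniformly in $\xi$. By the uniqueness remark, $u[h]$ is
then the transform of the measure obtained by letting $h$ act on $\mu_I$. For a
general bounded $h$, cut off the past before time $-T$ and let $T\to\infty$. The
transforms converge pointwise and the measures are tight, since their marginal
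is fixed. So $u[h]$ is always the transform of a probability measure $\mu_t[h]$
that evolves in the field $h$.

From (\ref{ub}) we have $d(\mu_t[h],\mu_I)\le C\delta$. Because $q<s-1/2$,
interpolating between the two bounds also gives
\begin{equation}
d(\mu_t[h],\mu_t[\tilde h])\to0\quad\mbox{as}\quad\sup|\Delta h|\to0 .
\label{cont}
\end{equation}

\subsubsection{The equation for the field}

Let $\cN[h](t)=\int_0^\infty(k_1-k_1^{(0)})(t,\sigma)\,\gh(\sigma)\,d\sigma$.
The {\em defect} of a field is $f=\kappa\,(2h/K-u_1[h](t,0))$. Equivalently,
\begin{equation}
\cL h=\eps h+\kappa\,\cN[h]+f .\label{field}
\end{equation}
We call $h$ {\em exact} if $f\equiv0$; then $\mu_t[h]$ solves (\ref{fp}) for all
real $t$. The operator $\cN$ commutes with time shifts, rotations and
conjugation.

\begin{lemma}\label{data}
Prescribe a bounded field $h$ for $t<0$. For $t\ge0$ let $h$ be the field of the
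solution $\mu_t$ of (\ref{fp}) with initial state $\mu_0$, and suppose
$\eta=d(\mu_0,\mu_0[h])<\infty$. Then $|f(t)|\le C\eta(1+t)^{-p}$ for $t\ge0$,
and $\mu_t-\mu_t[h]\to0$ weakly.
\end{lemma}

\pf The difference $v=u-u[h]$ solves (\ref{hier}) with $v_0=0$, and
$f=\kappa v_1(t,0)$. Consider first the system truncated to finitely many $l$,
on the region $\xi+t\ge0$, which contains its own domain of dependence. The
cancellation used in Lemma \ref{en} gives, for $\xi_0\ge0$,
\begin{equation}
\int_{\xi_0-t}^\infty|v(t,\xi)|_*^2d\xi
+\sum_l\Big(1-\frac1l\Big)\int_0^t|v_l(t',\xi_0-t')|^2dt'
\le\int_{\xi_0}^\infty|v(0,\xi)|_*^2d\xi .\label{flux}
\end{equation}
Integrate the $l=1$ equation along its characteristic. Using $|h|\le K/2$ and
the $l=2$ term of (\ref{flux}), we get for $\xi\ge0$
\[
|v_1(t,\xi)|\le|v_1(0,t+\xi)|+\frac K2\int_0^t|v_2(t',t+\xi-t')|\,dt'
\le C\eta(1+t)^{1-q}.
\]
The truncated solutions have a weak $L^2$ limit, which solves the full
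hierarchy. It equals $v$ by the uniqueness remark, applied with the supremum of
the $L^2$ norms over unit intervals of $\xi$. The last bound passes to the
limit, and so does the bound on the first term of (\ref{flux}). The latter shows
that $v_l(t,\cdot)\to0$ in $L^2$ on bounded intervals. These functions are
equicontinuous because the marginal is fixed, so they tend to zero
pointwise.\done

\subsection{Example of a bimodal population}

For two Lorentzians of width $\Gamma$ centered at $\pm\omega_0$ we have
$G(\lambda)=(\lambda+\Gamma)/[(\lambda+\Gamma)^2+\omega_0^2]$. If
$\omega_0>\Gamma+D$, then at $K_c=4(\Gamma+D)$
\begin{equation}
\Lambda=\frac{\lambda^2+\Omega^2}{(\lambda+\Gamma+D)^2+\omega_0^2},\qquad
c=\Gamma+D-i\,\frac{(\Gamma+D)^2}{\Omega},\label{lor}
\end{equation}
where $\Omega^2=\omega_0^2-(\Gamma+D)^2$. Thus (H) holds with $m=2$. It also
holds for every even density sufficiently close to this one in $H^s$, including
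compactly supported ones.

\section{Codimension-one bifurcations}

The bifurcation is governed by two coefficients, derived in Section 3.2:
\begin{equation}
a=c\,\frac{\Lambda(i\Omega+D)-D\Lambda'(i\Omega)}{D^2},\qquad
b=\frac{-1}{D-i\Omega}\Big[1-\frac{2Dc\,\Lambda(D)}{D^2+\Omega^2}\Big].
\label{ab}
\end{equation}
At $D=0$ the first formula means $a=c\Lambda''(i\Omega)/2$. The coefficient $b$
occurs only when $m=2$. We call the bifurcation {\em supercritical and
nondegenerate} if
\begin{equation}
\re a<0,\quad\mbox{and for $m=2$ also}\quad\re(a+b)<0,\quad\re a\ne\re b .
\label{sup}
\end{equation}
The candidate states are listed in Table 1. A {\em copy} of a state is its image
under a rotation and a time shift.

\begin{table}[ht]
\begin{center}
Table 1. Bifurcating states for $\eps>0$\\[2mm]
\begin{tabular}{llll}
\hline
State & Field $h^*$ & $A$ & Stable when\\
\hline
Synchronized ($m=1$) & $R$ & $a$ & always\\
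Travelling waves ($m=2$) & $Re^{\pm i\nu t}$ & $a$ & $\re b<\re a$\\
Standing wave ($m=2$) & $2R\cos\nu t+O(\eps^{3/2})$ & $a+b$ & $\re a<\re b$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{main}
Let $g\in H^s$ be an even probability density, $s>5/2$, and let $2<q<s-1/2$.
Suppose {\rm (H)} and {\rm (\ref{sup})} hold at $D_*\ge0$. There are constants
$\eps_0,\eta_0,C>0$ such that the following holds for $|\eps|\le\eps_0$ and all
$D\ge0$ in a neighborhood of $D_*$.
\begin{enumerate}
\item[(i)] For $\eps>0$, equation {\rm (\ref{fp})} has solutions
$\mu^*_t=\mu_t[h^*]$ as in Table 1. The waves have period $2\pi/\nu$, and
\[
R^2=-\eps\,\frac{\re c}{\re A}\,\big(1+O(\eps^{\gamma/2})\big),\qquad
\nu=\Omega+O(\eps).
\]
\item[(ii)] Let $d(\mu_0,\mu_I)\le\eta_0$. If $\eps\le0$, then $\mu_t\to\mu_I$
weakly. If $\eps>0$, there is a solution $\mu_t^\infty$, equal to $\mu_I$ or to
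a copy of a state in {\rm (i)}, such that $\mu_t-\mu_t^\infty\to0$ weakly and
$r(t)-r^\infty(t)=O(t^{2-q})$.
\item[(iii)] Let $\mu^*$ be a state marked stable in Table 1, and let
$\eta=d(\mu_0,\mu_0^*)\le\eps^{3/2}/C$. Then $\mu^\infty$ is a copy of $\mu^*$
whose rotation and shift are at most $C\eta\eps^{-3/2}$, and
\[
|r(t)-r^\infty(t)|\le C\eta\,\eps^{-1}(1+\eps t)^{2-q},\qquad t\ge0 .
\]
\item[(iv)] For $\eps>0$, incoherence and the remaining waves are unstable.
Arbitrarily $d$-close to an unstable wave there are initial states that converge
to a stable wave. Arbitrarily close to $\mu_I$ there are initial states that
converge to a copy of a state in {\rm (i)}.
\end{enumerate}
\end{theorem}

The proof occupies Sections 3.1--3.5.

\subsection{Amplitude equations with memory}

Two iterations of (\ref{k}) give the cubic part of $\cN$:
\begin{equation}
\cN_3[h](t)=-\int_{[0,\infty)^3}\gh(\sigma)\,e^{-D(\sigma+\sigma_2)}\,
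\bar h(t_3)\,h(t_2)\,h(t_1)\,d\sigma_1d\sigma_2d\sigma_3 .\label{N3}
\end{equation}
Here $\sigma=\sigma_1+\sigma_2+\sigma_3$, $t_3=t-\sigma_3$,
$t_2=t_3-\sigma_2/2$ and $t_1=t_2-\sigma_1$. The kernel has total mass at most
$\frac12\int_0^\infty\sigma^2|\gh|$. Let $\cN_3^\delta$ be the same integral
restricted to $\sigma\le1/\delta$.

\begin{lemma}\label{rem}
If $|h|,|\tilde h|\le\delta\le1$, then
\[
|\Delta(\cN-\cN_3^\delta)(t)|\le C\delta^{2+\gamma}\|\Delta h\|_t,\qquad
|\Delta\cN(t)|\le C\delta^2\|\Delta h\|_t .
\]
\end{lemma}

\pf For $\sigma\le1/\delta$ only the terms $n\ge4$ of the series remain in
$\cN-\cN_3^\delta$. By (\ref{dyson}) their Lipschitz constant is at most
$C\int_0^{1/\delta}(\delta\sigma)^4|\gh|\le C\delta^{2+\gamma}$.

On $[L/2,L]$ with $L=2^j/\delta$ and $j\ge1$, Lemma \ref{en} and (\ref{reg})
give the constant
\[
CL^{1/2-s}(1+2\delta L)(1+\delta^2L)^p\le C\delta^{s-1/2}\,2^{j(p+3/2-s)} .
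\]
The subtracted term $k^{(0)}_1$ obeys the same bound. The sum over $j$
converges, and $s-1/2>2+\gamma$. This proves the first inequality. The second
follows because $\cN_3^\delta$ has Lipschitz constant $C\delta^2$.\done

Put $(a_1,b_1)=(a,b)$ and $(a_2,b_2)=(\bar a,\bar b)$, and omit the $b$ term
below when $m=1$. The next result does not use (\ref{sup}).

\begin{theorem}\label{amp}
Assume {\rm (H)}. There are $\delta_0>0$ and amplitudes $x=\alpha-Z(\alpha)$,
where $Z$ consists of cubic terms and linear terms of size $\eps$, with the
following property. Define $E_j$ by
\begin{equation}
\dot x_j=i\Omega_jx_j+V_j(x)+E_j,\qquad
V_j=\big(\eps c_j+a_j|x_j|^2+b_j|x_{3-j}|^2\big)x_j .\label{nf}
\end{equation}
Let $\delta\le\delta_0$ and $|\eps|\le\delta^2$. Let $h$ have defect $f$, let
$\tilde h$ be exact, and let $|h|,|\tilde h|\le\delta$ up to time $t$. Then
\begin{align}
|\Delta E(t)|&\le C\big(\delta^{2+\gamma}\|\Delta x\|_t+\delta\|f\|_t
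+|Q*f(t)|\big),\label{E}\\
\Big|\Delta h(t)-\sum_j\Delta x_j(t)\Big|
&\le C\big(\delta^2\|\Delta x\|_t+\|f\|_t\big).\label{hx}
\end{align}
The map $h\mapsto x$ commutes with rotations and time shifts. In particular one
may take $\tilde h=0$, for which $\tilde x=\tilde E=0$.
\end{theorem}

\pf Write $W=\|\Delta h\|_t$ and $\Phi=\|f\|_t$. By (\ref{split}) and
(\ref{field}), $\Psi=Q*(\eps h+\kappa\cN[h]+f)$. Lemma \ref{rem} gives
\begin{equation}
\|\Delta\alpha\|_t\le CW,\qquad\|\Delta\Psi\|_t\le C(\delta^2W+\Phi),\qquad
|\tilde\Psi|\le C\delta^3 .\label{psi}
\end{equation}

We first freeze the amplitudes at time $t$. Put
$h^{\rm fr}(t')=\sum_j\alpha_j(t)e^{i\Omega_j(t'-t)}$ and $w=h-h^{\rm fr}$. By
(\ref{split}),
\[
w(t')=\Psi(t')-\sum_j\zeta_j\int_{t'}^te^{i\Omega_j(t'-t'')}\Psi(t'')\,dt'' .
\]
Combine this with the direct bounds $|\tilde w|\le C\delta$ and
$\|\Delta w\|_t\le CW$. With $\chi(\sigma)=\min(1,\delta^2(1+\sigma))$ we obtain
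\begin{align*}
|\tilde w(t-\sigma)|&\le C\delta\,\chi(\sigma),\\
|\Delta w(t-\sigma)|&\le C(1+\delta^2\sigma)^p\chi(\sigma)(W+\delta^{-2}\Phi).
\end{align*}

Replace $h$ by $h^{\rm fr}$ in $Q*(\eps h+\kappa\cN_3^\delta[h])(t)$. The part
of $Q$ at lag $\sigma$ involves $h$ only at lags between $\sigma$ and
$\sigma+1/\delta$. The change in each monomial is a sum of products containing
one factor $w$. Hence $\Delta$ of that change is at most
\[
C\delta^2(1+\delta^2\sigma)^p(\chi(\sigma)+\delta)(W+\delta^{-2}\Phi)
\le C(1+\sigma)^p(\delta^3W+\delta\Phi),
\]
which is integrable against $|Q|$. Next replace $\cN_3^\delta[h^{\rm fr}]$ by
$\cN_3[h^{\rm fr}]$. This alters the coefficients of a cubic polynomial in
$\alpha(t)$ by $O(\delta^\gamma)$. Together with Lemma \ref{rem} we have
\[
\Psi=P(\alpha)+Q*f+\varrho,\qquad
|\Delta\varrho|\le C(\delta^{2+\gamma}W+\delta\Phi),
\]
where $P(\alpha(t))=Q*(\eps h^{\rm fr}+\kappa\cN_3[h^{\rm fr}])(t)$ is a
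polynomial independent of $\delta$.

The rest is the usual normal form calculation. Each monomial $\eps\alpha_i$ or
$\alpha_i\alpha_k\bar\alpha_n$ of $\zeta_jP$ has a frequency $\Omega'$, equal to
$\Omega_i$ or $\Omega_i+\Omega_k-\Omega_n$. The monomials with
$\Omega'=\Omega_j$ add up to $V_j(\alpha)$; this defines $a$ and $b$. Let $Z_j$
be the sum of the others, each divided by $i(\Omega'-\Omega_j)$. Then
(\ref{nf}) holds with
\[
E_j=V_j(\alpha)-V_j(x)+\zeta_j(Q*f+\varrho)-Z_j'(\alpha)[\zeta\Psi],
\]
where $Z_j'$ is the real derivative. By (\ref{psi}), the terms involving $V$ and
$Z$ contribute $O(\delta^4W+\delta^2\Phi)$ to $\Delta E$.

Finally, $h-\sum x_j=\Psi+\sum Z_j$, and $\Delta$ of this is
$O(\delta^2W+\Phi)$. For small $\delta_0$ it follows that
$W\le C(\|\Delta x\|_t+\Phi)$. This gives (\ref{E}) and (\ref{hx}).\done

\subsection{Evaluation of $a$ and $b$}

Insert $h=\sum\alpha_je^{i\Omega_jt}$ in (\ref{N3}) and use (\ref{Q}). The
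coefficient of $|\alpha_1|^2\alpha_1$ gives
\begin{equation}
a=-\kappa c\int_0^\infty\gh(\sigma)\,e^{-(D+i\Omega)\sigma}
\int_0^\sigma(\sigma-\sigma_2)\,e^{-D\sigma_2}\,d\sigma_2\,d\sigma .\label{aint}
\end{equation}
The inner integral is $(e^{-D\sigma}-1+D\sigma)/D^2$, which yields the first
formula in (\ref{ab}).

Two assignments of modes contribute to $|\alpha_2|^2\alpha_1$. For $D>0$ write
$\gh(\sigma)=\int e^{i\omega\sigma}g\,d\omega$ and $z=D-i\omega$. Their sum is
\[
b=-2\kappa c\int\frac{z\,g(\omega)\,d\omega}{(z+i\Omega)^2(z-i\Omega)(z+D)} .
\]
In the partial fraction expansion, $(z+i\Omega)^{-2}$ has coefficient
$1/[2(D-i\Omega)]$, and $(z+D)^{-1}$ has coefficient
$S=D/[(D-i\Omega)(D^2+\Omega^2)]$. The coefficients of $(z\pm i\Omega)^{-1}$ add
up to $-S$. The required integrals are
\[
\kappa\int\frac{g\,d\omega}{z\pm i\Omega}=1,\qquad
\kappa\int\frac{g\,d\omega}{(z+i\Omega)^2}=\frac1c,\qquad
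\kappa\int\frac{g\,d\omega}{z+D}=1-\Lambda(D).
\]
Thus $b=-1/(D-i\Omega)+2cS\Lambda(D)$, which is the second formula in
(\ref{ab}). Both coefficients are continuous in $D\ge0$ by (\ref{N3}) and
(\ref{reg}), so the formulas extend to $D=0$.

\subsection{Synchronized states, travelling waves and standing waves}

We prove part (i). For $m=1$ take $h=R>0$. Then (\ref{field}) with $f=0$ is the
real equation $\eps c+aR^2+O(R^{2+\gamma})=0$, and the intermediate value
theorem applies.

For $m=2$ we seek $h(t)=F(\nu t)$ with $F$ of period $2\pi$, $R^2$ comparable to
$\eps$, and $\nu-\Omega=O(\eps)$. For a travelling wave take
$F=Re^{i\vartheta}$. By symmetry (\ref{field}) then contains only this harmonic,
and conjugation gives the second wave.

For a standing wave take $F=2R\cos\vartheta+F^\perp$, with $F^\perp$ real,
continuous and free of the harmonics $\pm1$. On the other harmonics $\cL$ is
inverted by the multiplier
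\[
\frac1{\Lambda(in\nu)}=\hat Q(in\nu)
\Big[1+\sum_j\frac{\zeta_j}{i(n\nu-\Omega_j)}\Big],\qquad|n|\ne1 .
\]
The sum over $j$ is a square-summable sequence in $n$, so it acts by convolution
with an $L^2$ function. The inverse is therefore bounded in the supremum norm
and strongly continuous in $\nu$. By Lemma \ref{rem} the equation for $F^\perp$
is a contraction with constant $O(\eps)$. Its solution is $O(\eps^{3/2})$ and
depends continuously on $(R,\nu)$.

In both cases only the first harmonic remains. We have
$\Lambda(i\nu)=i(\nu-\Omega)/c+O(\eps^2)$, and the cubic coefficients at
frequency $\nu$ differ from those at $\Omega$ by $O(\eps^\gamma)$. The remaining
equation is therefore
\[
i(\nu-\Omega)-\eps c-AR^2=O(\eps^{1+\gamma/2}),
\]
with a right side continuous in $(R^2,\nu)$. The left side is an invertible
affine function of $(R^2,\nu)$, since $\re A\ne0$. Brouwer's theorem gives a
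solution with the stated asymptotics.

\subsection{Dynamics near the incoherent state}

By (\ref{sup}) there is $a_0>0$ such that, almost everywhere,
\begin{equation}
\frac{d|x|}{dt}\le\eps\re c\,|x|-a_0|x|^3+|E| .\label{rad}
\end{equation}
We decrease $\delta_0$ whenever necessary.

\subsubsection{Trapping}

There is $c_0>0$ with the following property. Let $h$ be as in Lemma \ref{data},
let $\delta\le\delta_0$, and suppose
\begin{equation}
|\eps|\le c_0\delta^2,\qquad\sup|f|\le c_0\delta^3,\qquad
\sup_{t<0}|h|\le c_0\delta .\label{trap}
\end{equation}
Then $|h|\le\delta$ for all time.

To see this, note that $|x(0)|$ and $|h(0)|$ are at most $Cc_0\delta$. While
$|h|\le\delta$, Theorem \ref{amp} gives $|E|\le C(\delta^{3+\gamma}+c_0\delta^3)$.
The right side of (\ref{rad}) is then negative for
$\delta/8\le|x|\le\delta/4$, so $|x|\le\delta/4$. Now (\ref{hx}) gives
$|h|\le\sqrt2\,\delta/4+C\delta^3<\delta$. Since $h$ is continuous for $t\ge0$,
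the claim follows.

For the data in part (ii), take $h=0$ for $t<0$ and $\delta=\delta_0$. By Lemma
\ref{data}, (\ref{trap}) holds when $\eps_0$ and $\eta_0$ are small. Hence
$|h|\le\delta_0$ for all time.

\subsubsection{The asymptotic amplitude}

Let $h$ be exact with $|h|\le\delta_0$. Put $M=\sup|x|$ and
$\delta=\max(\sup|h|,|\eps|^{1/2})$. By (\ref{hx}), $\sup|h|\le CM$, so
$\delta^2\le C(M^2+|\eps|)$. If $M>0$, then
\[
\eps\re c\,M-a_0M^3+C\delta^{2+\gamma}M\ge0 .
\]
Otherwise (\ref{rad}) would force $|x|$ above $M$ in backward time, starting
from a point where $|x|$ is nearly maximal. Thus
$a_0M^2\le\eps\re c+C\delta_0^\gamma(M^2+|\eps|)$. So $h=0$ when $\eps\le0$, and
$|h|\le C\sqrt\eps$ when $\eps>0$.

Now return to the solution in part (ii). Its field is uniformly continuous for
$t\ge0$, because the first moment of the oscillators of frequency $\omega$
changes at a rate at most $|\omega|+D+K$ and $g$ is integrable. Any sequence of
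translates $h(\cdot+t_n)$ with $t_n\to\infty$ therefore has a subsequence that
converges locally uniformly. The limit is exact by Lemmas \ref{data} and
\ref{rem}. Hence
\[
\limsup_{t\to\infty}|h(t)|\le C\max(\eps,0)^{1/2}.
\]
For $\eps\le0$ this gives $\|h\|_t\to0$, so $\mu_t[h]\to\mu_I$ weakly. With
Lemma \ref{data}, part (ii) follows in this case.

From now on $\eps>0$ and $\delta=C_1\sqrt\eps$. The constant $C_1\ge1$ is chosen
so that $\eps\le c_0\delta^2$ and all the exact fields just considered are
bounded by $c_0\delta/2$. Set $h$ equal to zero before a time after which
$|h|\le\delta$. By Lemma \ref{rem} and (\ref{reg}), the modified field has a
bounded defect that is $O(t^{-p})$. Hence $\|f\|_t=O(t^{-p})$.

\subsubsection{The equations for the moduli}

Put $y_j=|x_j|/\sqrt\eps$ and $\tau=\eps t$. By Theorem \ref{amp},
\begin{equation}
\frac{dy}{d\tau}=-\nabla U(y)+O\big(\eps^{\gamma/2}+\eps^{-3/2}\|f\|_t\big),
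\label{grad}
\end{equation}
\[
U=-\tfrac12\re c\,|y|^2-\tfrac14\re a\sum_jy_j^4-\tfrac12\re b\,y_1^2y_2^2 .
\]
The critical points $y^*$ with $y^*_j\ge0$ correspond to incoherence and the
states of Table 1. The symmetric matrix $B=-\nabla^2U(y^*)$ has the following
eigenvalues:
\begin{itemize}
\item $\re c$ at the origin;
\item $-2\re c$ at the synchronized state;
\item $-2\re c$ and $\re c\,(1-\re b/\re a)$ at a travelling wave;
\item $-2\re c$ and $-2\re c\,\re(a-b)/\re(a+b)$ at the standing wave.
\end{itemize}
So $B$ is invertible, and it is negative definite exactly in the cases marked
stable. The value of $U$ at a bifurcating state is $(\re c)^2/(4\re a)$, except
at the standing wave, where it is $(\re c)^2/(2\re(a+b))$. The stable waves
therefore have the lowest value.

Fix a small $\beta>0$. We claim that $y$ eventually stays within $\beta$ of a
single critical point, provided $\eps$ is small. Take $\beta'\le\beta/2$, and
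suppose the error in (\ref{grad}) is below $|\nabla U|/2$ outside the
$\beta'$-balls about the critical points. Outside these balls
$dU/d\tau\le-|\nabla U|^2/2$, so $y$ always returns to one of them. An excursion
that leaves a $\beta$-ball lowers $U$ by at least a positive amount depending
only on $\beta$. Choose $\beta'$ so that $U$ varies by less than half this
amount on each $\beta'$-ball. Then every such excursion ends near a critical
point with a strictly lower value of $U$, and there can be at most three of
them. The assumption on the error holds for small $\eps$ and large $t$, which
proves the claim.

\subsection{Convergence and stability}

Let $h^*$ be the exact field belonging to $y^*$, with amplitudes $x^*$. By
Section 3.3, $|x_j^*|/\sqrt\eps=y_j^*+O(\eps^{\gamma/2})$ at all times. Call $j$
{\em active} if $y_j^*\ne0$. For active $j$, (\ref{nf}) shows that
$\arg x_j^*$ changes at rate $\Omega_j+O(\eps)$, and $|x_j^*|$ at rate
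$O(\eps^{3/2})$.

Suppose $|h|\le\delta$, and $|y-y^*|\le\beta$ for $0\le t<t_1$. At each such
$t$, select the copy $e^{i\varphi}h^*(\cdot+\varsigma)$ whose active amplitudes
have at time $t$ the same arguments as those of $h$. With no active index take
$\varphi=\varsigma=0$, and with one take $\varsigma=0$. With two, $\varsigma$ is
determined by $\arg x_1-\arg x_2$, because $\arg x_1^*-\arg x_2^*$ increases at
rate $2\Omega+O(\eps)$. The functions $\varphi(t)$ and $\varsigma(t)$ can be
chosen Lipschitz.

Let $x^{(t)}(\cdot)$ be the amplitudes of the selected copy, and let $\Delta$
refer to this copy at time $t$. Define
\[
n_j=\begin{cases}|x_j(t)|-|x_j^{(t)}(t)|,&j\mbox{ active},\\
|\Delta x_j|,&j\mbox{ inactive},\end{cases}\qquad e=\frac{|\Delta E|}{\eps}.
\]
Then $|n|=|\Delta x|$. The history and the defect are measured by
\[
S_0=\sup_{t\le0}|x(t)-x^{(0)}(t)|
+\eps^{-1}\sup_{t\ge0}\,(1+\eps t)^p\|f\|_t .
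\]

\begin{lemma}\label{loc}
Let $\beta$ and then $\eps$ be small, and let $S_0<\infty$. If $t_1=\infty$, or
if $B$ is negative definite, then for $0\le t<t_1$
\[
|n|+e+\|x-x^{(t)}\|_t\le CS_0(1+\tau)^{-p}.
\]
If $t_1=\infty$, then $(\varphi,\varsigma)$ converges, having moved by at most
$CS_0/\sqrt\eps$. The limiting copy $h^\infty$ satisfies
$\|h-h^\infty\|_t\le CS_0(1+\tau)^{1-p}$.
\end{lemma}

\pf Subtract the equations for the active arguments of $h$ and of the copy. This
gives $\dot\varphi+(\Omega_j+O(\eps))\dot\varsigma=O(\sqrt\eps\,(|n|+e))$ for
each active $j$, and hence
\begin{equation}
|\dot\varphi|+|\dot\varsigma|\le C\sqrt\eps\,(|n|+e).\label{ph}
\end{equation}

Next we show that, almost everywhere,
\begin{equation}
\Big|\frac{dn}{d\tau}-Bn\Big|\le C(\beta|n|+e).\label{lin}
\end{equation}
For active $j$, subtract the equations for the moduli. The motion of the copy
adds only $O(\eps^{3/2}|\dot\varsigma|)$ to $\dot n_j$. For inactive $j$, write
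$V_j=v_j(x)x_j$ and $\tilde x=x^{(t)}(t)$. Then
\[
\frac{d}{dt}\Delta x_j=(i\Omega_j+v_j(x))\Delta x_j
+(\Delta v_j-i\dot\varphi)\,\tilde x_j+\Delta E_j .
\]
Here $\re v_j=\eps(B_{jj}+O(\beta))$, $\Delta v_j=O(\sqrt\eps\,|n|)$ and
$|\tilde x_j|\le\beta\sqrt\eps$. The matrix $B$ is diagonal whenever an index is
inactive, so (\ref{lin}) follows.

Both $x^*$ and $\dot x^*$ are $O(\sqrt\eps)$. By (\ref{ph}), the copies selected
at slow times $\tau'\le\tau$ therefore have amplitudes that differ uniformly by
at most $C\int_{\tau'}^\tau(|n|+e)$.

Introduce the weight $\rho(\tau)=(1+\tau)^{-p}+\rho_0$ with $\rho_0>0$. The
number $M=\sup(|n|+e)/\rho$ is finite. Since $p>1$, we have for
$0\le\tau'\le\tau$
\[
\rho(\tau')+\int_{\tau'}^\tau\rho\le C(1+\tau-\tau')^p\rho(\tau),
\]
with $C$ independent of $\rho_0$; consider $\tau'\ge\tau/2$ and $\tau'<\tau/2$
separately. It follows that $\|x-x^{(t)}\|_t\le C(M+S_0)\rho(\tau)$. Then
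(\ref{E}) gives
\[
e\le C(\eps^{\gamma/2}M+S_0)\,\rho .
\]

Now integrate (\ref{lin}) in an eigenbasis of $B$: forward from $0$ for negative
eigenvalues, and backward from $\infty$ for positive ones. The latter is allowed
because $n$ is bounded. Convolution with a decaying exponential preserves the
weight $\rho$ up to a constant, and $|n(0)|\le S_0$. Therefore
\[
M\le CS_0+C(\beta+\eps^{\gamma/2})M,
\]
so $M\le CS_0$. Letting $\rho_0\to0$ proves the first assertion.

Integrating (\ref{ph}) shows that $(\varphi,\varsigma)$ converges, and that
$x^{(t)}$ is uniformly within $CS_0(1+\tau)^{1-p}$ of its limit. Together with
(\ref{hx}) this proves the rest.\done

\subsubsection{Convergence of all small solutions}

By Section 3.4, the modified field satisfies the hypotheses of Lemma \ref{loc}
with $t_1=\infty$, after a shift of the time origin. Hence
$h-h^\infty=O(t^{1-p})=O(t^{2-q})$. For the original field this implies
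$\|h-h^\infty\|_t\to0$, so $\mu_t[h]-\mu_t[h^\infty]\to0$ weakly. Lemma
\ref{data} completes the proof of part (ii).

\subsubsection{Stable states}

In part (iii) take $h=h^*$ for $t<0$. Then $f=0$ for $t<0$, and
$|f|\le C\eta(1+t)^{-p}$ afterwards. For $\eta\le\eps^{3/2}/C$ condition
(\ref{trap}) holds, so $|h|\le\delta$. Moreover $x^{(0)}=x^*$ and
$S_0\le C\eta/\eps$.

By Lemma \ref{loc}, $|n|\le C\eta/\eps$ as long as $|y-y^*|\le\beta$. After the
constant in part (iii) is enlarged, this is below $\beta\sqrt\eps/2$, so $y$
cannot leave the ball. Thus $t_1=\infty$, and Lemma \ref{loc} gives the stated
bounds.

\subsubsection{Unstable states}

Let $w$ be a unit eigenvector of $B$ with eigenvalue $\lambda_+>0$, chosen with
nonnegative inactive components. Put $\psi_j=\arg x_j^*(0)$ for active $j$ and
$\psi_j=0$ otherwise. For small $\eta>0$ prescribe
\[
h(t)=h^*(t)+\eta\,e^{\eps t}\sum_jw_j\,e^{i(\psi_j+\Omega_jt)},\qquad t<0,
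\]
and solve (\ref{fp}) from $\mu_0=\mu_0[h]$. By (\ref{cont}),
$d(\mu_0,\mu_0^*)\to0$ as $\eta\to0$.

Since $\Lambda(\eps+i\Omega_j)=O(\eps)$, the defect is $O(\eps\eta)$ for $t<0$.
It vanishes for $t\ge0$. Thus (\ref{trap}) holds for small $\eta$, and
\[
n(0)=\eta(w+O(\eps)),\qquad S_0\le C\eta,\qquad
|Q*f(t)|\le C\eps\eta(1+t)^{-p}\quad(t\ge0).
\]

Suppose $y$ stayed in the $\beta$-ball forever. Lemma \ref{loc} would give
$|n|+\|x-x^{(t)}\|_t\le C\eta$, and (\ref{E}) would then give
$e\le C\eta\,(\eps^{\gamma/2}+(1+t)^{-p})$. Since
$\int(1+t)^{-p}d\tau=O(\eps)$, integrating (\ref{lin}) backward would yield
\[
|w\cdot n(0)|\le C\int_0^\infty e^{-\lambda_+\tau}(\beta|n|+e)\,d\tau
\le C(\beta+\eps^{\gamma/2})\,\eta .
\]
For small $\beta$ and $\eps$ this contradicts the value of $n(0)$.

So $y$ leaves the $\beta$-ball. It starts in the $\beta'$-ball, and for small
$\eta$ the error in (\ref{grad}) is small from $t=0$ on. By Section 3.4.3 it
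settles near a critical point with a lower value of $U$, and Lemma \ref{loc}
gives convergence to the corresponding state. This proves part (iv) and
completes the proof of Theorem \ref{main}.

\subsection{The $D\rightarrow0$ limit}

Suppose Theorem \ref{main} applies at $D_*=0$, and fix $K$ slightly above
$K_c(0)$. Then, up to rotation and time shift, the bifurcating fields converge
to the noiseless ones as $D\to0$. Indeed they are bounded and equicontinuous,
and their frequencies stay near $\Omega$. Any subsequential limit is periodic.
It is exact at $D=0$, because the series for $k$ is continuous in $D$ and the
tail bounds are uniform. Its moduli remain in the same $\beta$-ball, so by Lemma
\ref{loc} it approaches a copy of the noiseless state as $t\to\infty$. Two
periodic functions whose difference tends to zero are equal.

The selection of waves in this limit is universal. From (\ref{ab}),
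\begin{equation}
\re b=-\frac{D}{D^2+\Omega^2}
\Big[1-\frac{2\Lambda(D)\re\big(c\,(D+i\Omega)\big)}{D^2+\Omega^2}\Big].
\label{reb}
\end{equation}
At $D=0$ we have $b=-i/\Omega$ for every $g$. Each wave then shifts the
frequency of the other without affecting its growth. Consequently, if (H) holds
with $m=2$ and $\re a<0$ at $D=0$, then (\ref{sup}) is automatic. For all
sufficiently small $D\ge0$ the standing wave is stable and the travelling waves
are unstable.

The condition $s>5/2$ is sharp. Let
\[
\gh(\sigma)=\frac{1}{(1+|\sigma|)^3\log(e+|\sigma|)} .
\]
This function is convex and decreases to zero on $(0,\infty)$. By P\'olya's
criterion it is the transform of an even probability density, and that density
lies in $H^{5/2}$. Since $\gh>0$, we have $|G(\lambda+D)|<G(D)$ for
$\lambda\ne0$ in the closed right half plane. So (H) holds with $m=1$ for every
$D\ge0$, and $\kappa c$ has a finite positive limit as $D\to0$. But
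$\int\sigma^2\gh=\infty$, so (\ref{aint}) and Fatou's lemma give $a\to-\infty$
as $D\to0$.

The square-root law fails as well. For $D=0$ and $h=R$, the solution of
(\ref{k}) is $k_l=lJ_l(2R\sigma)/\sigma$, where $J_l$ is the Bessel function.
Equation (\ref{field}) with $f=0$ becomes
\[
\eps=\kappa\int_0^\infty\gh(\sigma)
\Big[1-\frac{J_1(2R\sigma)}{R\sigma}\Big]d\sigma .
\]
The bracket is nonnegative and behaves like $R^2\sigma^2/2$ as $R\to0$. By
Fatou's lemma $\eps/R^2\to\infty$, so $R=o(\sqrt\eps)$.

\subsection{Example of a bimodal population}

For the Lorentzian pair (\ref{lor}), the formulas (\ref{ab}) give
\begin{equation}
\re b=-\frac{D}{(\Gamma+2D)^2+\omega_0^2},\qquad
\re a\big|_{D=0}=-\frac1\Gamma .\label{lorab}
\end{equation}
Theorem \ref{main} therefore gives stable standing waves at small or zero noise,
for this density and for all even densities near it in $H^s$. However, noise
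makes $\re b$ negative, and this can change the outcome.

\begin{theorem}\label{tw}
There is $D_0>0$ such that for each $D\in(0,D_0]$ some smooth, even density with
exactly two maxima satisfies {\rm (H)} with $m=2$ and $\re b<\re a<0$. Its Hopf
bifurcation produces stable travelling waves and an unstable standing wave.
\end{theorem}

\pf Let $g_0$ be the Lorentzian pair with $\Gamma=1$ and $\omega_0^2=2$:
\[
g_0(\omega)=\frac1\pi\,\frac{\omega^2+3}{\omega^4-2\omega^2+9}.
\]
At $D=0$ it has $\kappa=2$, $\Omega=1$, $c=1-i$ and $\re a=-1$. Also
$-\re b/D\to1/3$ as $D\to0$. Choose an even $\phi\in C_c^\infty$ with
$\int\phi=0$ and $\phi''(0)=2/\pi$. For $0\le z\le1$ set
\[
g_z(\omega)=g_0(\omega)+z\ell^2\Big[\phi\Big(\frac{\omega-1}\ell\Big)
+\phi\Big(\frac{\omega+1}\ell\Big)\Big].
\]
Since $g_0'(\pm1)\ne0$, for small $\ell$ this is a positive density with exactly
two maxima.

The function $G$ changes by
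\[
z\ell^2\Big[X\Big(\frac{\lambda-i}\ell\Big)+X\Big(\frac{\lambda+i}\ell\Big)\Big],
\qquad X(\lambda)=\int_0^\infty e^{-\lambda\sigma}\hat\phi(\sigma)\,d\sigma .
\]
This change is $O(\ell^2)$ in $C^0$ and $O(\ell)$ in $C^1$. So at $D=0$
hypothesis (H) persists, with $\Omega=1+O(\ell^2)$, and the factor multiplying
$-D$ in (\ref{reb}) stays close to $1/3$. On the other hand
$X''(0)=-\pi\phi''(0)=-2$, and $X''$ vanishes at infinity. Since
$a=-\kappa c\,G''(i\Omega)/2$ at $D=0$, we find $\re a\to-1+2z$ as $\ell\to0$.

Fix a small $\ell$. By continuity and compactness there is $D_0\le1$ such that,
for all $z\in[0,1]$ and $0<D\le D_0$, hypothesis (H) holds and $\re b<-D/4$. We
may also arrange that $\re a<-1/2$ at $z=0$ and $\re a>0$ at $z=1$. For each
such $D$ some $z$ gives $\re a=-D/8$, and Theorem \ref{main} applies.\done

\subsection{Comparison to Crawford and to Bonilla, Neu, and Spigler}

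In the notation of \cite{craw}, the Hopf coefficients are
$p_u(0)-r(0)=(\pi K_c)^2\re a$ and $p_u(0)+r(0)=(\pi K_c)^2\re b$. Equation
(\ref{lorab}) agrees with the values found there. The normal form (\ref{nf}) and
the stability alternatives in Table 1 are the standard ones for Hopf bifurcation
with ${\rm O}(2)$ symmetry \cite{gss,craw}. Theorems \ref{main} and \ref{amp}
show that they describe the full equation without a spectral gap.

Crawford traced the stable travelling waves predicted in \cite{bns} to an
omitted mode, and the later calculation of \cite{bps} confirmed his conclusion.
Theorem \ref{tw} does not alter this for the populations studied in those
papers. It shows that the preference for standing waves does not follow from
symmetry and bimodality once noise is present.

\subsection{Comparison to Chiba and to Dietert}

For analytic $g$ and $D=0$, Chiba obtained stable standing waves under a sign
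condition on one cubic coefficient \cite{chi2}. That criterion is the noiseless
case of Section 3.6. We remove the analyticity and determine how noise modifies
the criterion. For analytic densities, the center-unstable manifold of
\cite{die} attracts exponentially, which is stronger than our algebraic rates.

Two ideas used here appear in Dietert's proof of stability for partially locked
states \cite{die2}: transporting the initial perturbation by the full mean field
to obtain a Volterra equation, and modulating the phase. That theorem assumes a
linearly stable stationary state at fixed coupling and does not address the
dependence on $K-K_c$. The estimate in Lemma \ref{en} and the freezing argument
in Theorem \ref{amp} supply the uniformity needed at the bifurcation.

\section{Discussion}

The noiseless limit is regular because the memory of the cubic response is
controlled by $\int\sigma^2|\gh|$, whatever the noise level. Memory longer than
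$1/|h|$ is controlled by an energy identity rather than by further expansion.
This is why slightly more than $5/2$ derivatives suffice, although the next
coefficient of the formal series can then diverge as $D\to0$.

The results are local and concern nondegenerate supercritical bifurcations. We
have not shown that the basin of the stable state is dense near $\mu_I$, and we
do not claim that the rate $t^{2-q}$ is optimal. Our example at $s=5/2$ is a
steady-state bifurcation. At the Takens-Bogdanov point, where the two
bifurcations meet, $\Lambda$ has a double root. The factorization of Section 2.1
then uses one more moment of $\gh$, and the regularity needed there remains to
be determined.

\end{document}
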